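\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[numbers, compress]{natbib}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eeww}{e^+e^- \to W^+W^-}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\begin{center}
{\Large\bf Beyond the Score: the Best Possible Reach of $\eeww$
with a Finite and Imperfect Simulation\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Machine-learned optimal observables for $\eeww$ leave a bias in the anomalous
couplings, and its removal is expected to require very large simulated samples.
We determine the best asymptotic reach of any analysis that has $N$ collision
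events and $M$ calls to a black-box detector simulation, which may itself be
slightly wrong. We prove that no method can do better, even if it chooses the
simulated events adaptively, and we construct one that attains the limit.
Imperfect training widens its error bars without biasing its fit equation. The
usual variance penalty $1+N/M$ is replaced by at most $1+\eta N/M$, where $\eta$
is the fraction of information lost to the detector and backgrounds. The
detector-level score is in general no longer the best observable, and its variance
can exceed the optimum by an arbitrarily large factor. The results are analytic,
and extend to other processes with a calculable truth-level cross section.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A Higgs factory will also produce some $10^8$ $W$ pairs. Their angular
distributions are projected to fix the anomalous triple gauge couplings (aTGCs) at
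the $10^{-4}$ level, an important input to global fits in the Standard Model
Effective Field Theory~\cite{deBlas}. These projections use optimal
observables~\cite{Diehl}, which extract all the information on small couplings when
the distribution of the measured events is known. At the detector level, however,
this distribution is available only through Monte Carlo (MC) simulation. The Sally
method~\cite{Brehmer} therefore trains a network on simulated events to reproduce
the detector-level optimal observable, also called the score.

Chai, Gu and Li~\cite{CGL} applied Sally to semileptonic $\eeww$ events with
detector effects and a $ZZ$ background. They showed that it removes most of the
bias suffered by truth-level optimal observables. With $2\times10^6$ training
events and an average over eight networks, they quote a remaining bias of order
$10^{-3}$, and observe that it falls roughly as the inverse square root of the
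sample size. They left two questions open. How much simulation is needed to reach
the target precision? And what should be done if the simulation does not match the
experiment?

Several partial answers exist. An approximate observable can be calibrated by
computing its mean in simulation, as was done at LEP~\cite{OPAL,Tkachov}. The error
of a learned likelihood can be propagated with bootstrapped or weighted
ensembles~\cite{ATLAS,wifi}, or reduced by editing the trained
weights~\cite{Maier}. One can also learn only the response and calculate the
rest~\cite{TISBI}, or train against specified nuisance parameters~\cite{INFERNO}.
In the standard treatment of finite MC statistics~\cite{BB}, the variance from $N$
events is multiplied by $1+N/M$ when $M$ events are simulated, and a factor of the
same form was recently obtained as an information bound for template
fits~\cite{Croft}. The closest work to ours is OASIS~\cite{OASIS}, which lowers
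this penalty by optimizing the distribution of the generated events. To our
knowledge, the best precision over \emph{all} uses of a given simulation budget has
not been determined.

In this paper, we determine it. Let $z$ and $x$ be the truth-level and measured
events, and $\alpha(z)$ the truth-level optimal observables. Let $\epsilon$ bound
the error of the simulated response. We show that, for large samples, the smallest
value of a combination of couplings $c\cdot\theta$ that can be established with
significance $Z$ is
\begin{equation}
\boxed{\;\Delta_*=\min_{t:\ \av{t\alpha}=c}\left\{
Z\sqrt{\frac{\av{t^2}}{N}+\frac{\bar\nu(t)^2}{M}}+2\epsilon\,\bar\nu(t)\right\},
\qquad \bar\nu(t)=\av{\sqrt{\Var[t(x)|z]}}\;}
\label{eq:main}
\end{equation}
where the minimum is over detector-level observables $t(x)$. Both limitations of
the simulation enter through $\bar\nu$, the spread of the observable at
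\emph{fixed} truth-level kinematics. This vanishes for a perfect detector, whereas
the MC errors of Refs.~\cite{BB,OASIS} do not.

Our tools come from statistics. The subtraction we use is a control variate, known
in event generation~\cite{CV,NCV} and cosmology~\cite{CARPool}. Its combination
with Neyman's sampling rule~\cite{Neyman} is known from two-phase studies and
active inference~\cite{RRZ,Zrnic}. There are general efficiency theories for
external validation samples~\cite{Graham} and for adaptive
designs~\cite{Armstrong}. The balance between variance and worst-case bias is
studied in Refs.~\cite{Donoho,AK,BW}. What is new here is the joint solution for
the observable, the subtraction and the sampling when the data hide $z$, together
with the proof that Eq.~\eqref{eq:main} is the exact limit for all analyses.

The paper is arranged as follows. Section~\ref{sec:eeww} collects the properties of
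$\eeww$ that we need. Section~\ref{sec:frame} sets up the inference, states the
result precisely and proves that it cannot be improved. Section~\ref{sec:train}
describes the samples and training that attain it. We compare with earlier methods
in Section~\ref{sec:result} and conclude in Section~\ref{sec:con}. Two parts of the
proof are given in Appendices~\ref{app:overlap} and~\ref{app:attain}.

\section{The $\eeww$ process}
\label{sec:eeww}

At tree level, $W$ pairs are produced by $\gamma/Z$ exchange in the $s$ channel and
neutrino exchange in the $t$ channel~\cite{Hagiwara}. We take the parameters of the
main fit in Ref.~\cite{CGL},
\begin{equation}
\theta=\{\delta g_{1Z},\ \delta\kappa_\gamma,\ \lambda_Z\}\,,
\end{equation}
although their number $n$ plays no role. For on-shell $W$ bosons, a semileptonic
event is described by the production angle $\vartheta$, the leptonic decay angles
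$(\vartheta_1,\phi_1)$ and the hadronic ones $(\vartheta_2,\phi_2)$. Backgrounds
occupy a separate region of the truth-level space and are taken to be independent
of $\theta$. We define
\begin{equation}
w_\theta(z)=\frac{d\sigma(z|\theta)}{d\sigma(z|0)}\,,\qquad
\alpha(z)=\nabla_\theta w_\theta(z)\big|_{\theta=0}\,,
\end{equation}
where $\theta=0$ is the Standard Model (SM).

We do not truncate $w_\theta$ at linear order. All we need is that it is twice
continuously differentiable in $\theta$ and that, near $\theta=0$,
\begin{equation}
w_\theta\le B\,,\qquad |\nabla w_\theta|^2\le B\,w_\theta\,,\qquad
\|\nabla^2w_\theta\|\le B\,,
\label{eq:envelope}
\end{equation}
for some function $B(z)\ge1$ with a finite SM average. In particular,
$|\alpha|^2\le B$ is integrable.

These conditions hold for the tree-level process. Write
$d\sigma/d\Omega=\|A\|^2$, where $A(\Omega,\theta)$ is the vector of helicity
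amplitudes. It is a polynomial in $\theta$. Its coefficients are bounded functions
of the five angles, since the neutrino virtuality is at least $m_W^4/s$ in
magnitude. The SM distribution $S_0=\|A(\Omega,0)\|^2$ is analytic in the angles,
and hence positive almost everywhere. The Cauchy--Schwarz inequality gives
$|\nabla w_\theta|^2\le4w_\theta\|\nabla A\|^2/S_0$. We may therefore take
$B=C/S_0$ with a large constant $C$, and $\int B\,S_0\,d\Omega$ is finite. For
backgrounds, $w_\theta=B=1$. Further variables, such as the energy lost to initial
state radiation, can be included in $z$ as long as Eq.~\eqref{eq:envelope} holds.

\section{The framework of the analysis}
\label{sec:frame}

\subsection{Inference with a finite simulation}
\label{ssec:finite}

Our notation is close to that of Refs.~\cite{Brehmer,CGL}.
\begin{itemize}
\item $z$ is the truth-level event, signal or background. Its normalized SM
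distribution $P$ and the weights $w_\theta$ are known, and truth-level integrals
are treated as exact.\footnote{For the on-shell signal these are five-dimensional
integrals. If they are instead estimated from $M_{\rm gen}$ independent SM events,
Eq.~\eqref{eq:psi} acquires an extra covariance $\Cov[w_\theta g]/M_{\rm gen}$.
These events need no shower or detector simulation.}

\item $x$ is the measured event. Both $x$ and $z$ are finite lists of real numbers.
We write $x=\emptyset$ if the event fails the selection. An \emph{observable} is a
square-integrable function $t(x)$ with $t(\emptyset)=0$.

\item $K(dx|z)$ is the simulated response and $\tilde K(dx|z)$ is the real one.
Neither depends on $\theta$. One \emph{call} to the simulation takes a chosen $z$
and returns a fresh draw from $K(\cdot|z)$.

\item $N$ is the expected number of SM events before selection. The data are the
selected $x$ values of a Poisson process with intensity
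$Nw_\theta(z)P(dz)\tilde K(dx|z)$.

\item $M$ is the number of calls, and $\rho=N/M$.

\item $\av{\cdot}$ is the average over $P(dz)K(dx|z)$, and $E[\cdot|x]$ and
$E[\cdot|z]$ are the corresponding conditional averages. The orthogonal projection
onto observables is $\Pi h=E[h|x]\,1_{x\ne\emptyset}$.

\item $\bar\alpha=\Pi\alpha$ is the score, which is the target of Sally. The
truth-level and detector-level information matrices are $I_z=\av{\alpha\alpha^T}$
and $I_x=\av{\bar\alpha\bar\alpha^T}\le I_z$. We assume that $I_x$ is invertible.

\item $\nu_t(z)=\sqrt{\Var[t|z]}$, so that $\bar\nu(t)=\av{\nu_t}$.
\end{itemize}

Suppose first that $\tilde K=K$. If a network $\hat\alpha$ is inserted in the
linearized likelihood in place of $\bar\alpha$, a fit to a large SM data set solves
$\av{\hat\alpha/(1+\theta\cdot\hat\alpha)}=\av{\bar\alpha}$. To first order this
gives $\theta=I_x^{-1}\av{\hat\alpha-\bar\alpha}$, so a training error becomes a
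bias.

We use three ingredients instead: a vector $t(x)$ of $n$ observables, a vector
$g(z)$ of $n$ truth-level functions, and a density $q(z)>0$ with $\av q=1$. Once
they are fixed, we draw $z_j$ from $qP$, simulate $x_j$, and form
\begin{equation}
\psi(\theta)=\frac1N\sum_{e\in{\rm data}}t(x_e)-\av{w_\theta\,g}
-\frac1M\sum_{j=1}^M\frac{w_\theta(z_j)}{q(z_j)}\big[t(x_j)-g(z_j)\big]\,.
\label{eq:psi}
\end{equation}
The last sum includes rejected events. At the true $\theta$, the three terms have
means $\av{w_\theta t}$, $\av{w_\theta g}$ and $\av{w_\theta(t-g)}$. The two sums
are independent, and so
\begin{align}
E[\psi(\theta)]&=0\,,\label{eq:unbiased}\\
\Sigma(\theta)\equiv N\,\Cov[\psi(\theta)]&=\av{w_\theta\,tt^T}
+\rho\av{\frac{w_\theta^2}{q}(t-g)(t-g)^T}
-\rho\av{w_\theta(t-g)}\av{w_\theta(t-g)}^T .
\label{eq:cov}
\end{align}
Both identities are exact for any $N$, $M$ and $\theta$, and for arbitrarily poor
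$t$, $g$ and $q$, provided that the averages exist.\footnote{Bounded $t$, $g$ and
$B/q$ suffice. Ref.~\cite{CGL} makes a related subtraction for diagnostic purposes,
when it centers its contours on the truth-level fit to the same test sample.} The
couplings are fitted with $\chi^2(\theta)=N\psi^T\Sigma^{-1}\psi$.

Now consider a single combination $c\cdot\theta$ near the SM, with $c\neq0$ and the
other combinations left free. Take scalar $t$ and $g$ with $\av{t\alpha}=c$. Then
$\psi(0)$ has mean $\av{(w_\theta-1)t}$, which equals $c\cdot\theta$ to first
order. Its SM variance is at most $\av{t^2}/N+\Gamma^2/M$, where
\begin{equation}
\Gamma^2\equiv\av{\frac{(t-g)^2}{q}}
=\av{\frac{\nu_t^2+(E[t|z]-g)^2}{q}}
\ \ge\ \av{\frac{\nu_t^2}{q}}\av{q}\ \ge\ \bar\nu(t)^2\,.
\label{eq:gamma}
\end{equation}
The last step is the Cauchy--Schwarz inequality. The lower end is reached for
\begin{equation}
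g(z)=E[t|z]\,,\qquad q(z)\propto\nu_t(z)\,.
\label{eq:gq}
\end{equation}
If $\nu_t$ has zeros, it is approached with $q\propto\nu_t+\gamma$ as $\gamma\to0$.
Optimizing also over $t$ gives the variance
\begin{equation}
V_*=\min_{t:\ \av{t\alpha}=c}
\left\{\frac{\av{t^2}}N+\frac{\bar\nu(t)^2}M\right\}.
\label{eq:vstar}
\end{equation}

\subsection{Inference with an imperfect simulation}
\label{ssec:imperfect}

We do not assume a parametric form for the error of the simulation. We allow any
real response
\begin{equation}
\tilde K(dx|z)=\big[1+h(x,z)\big]K(dx|z)\,,\qquad
E[h^2|z]\le\epsilon^2\quad\text{for all }z\,.
\label{eq:mismodel}
\end{equation}
For example, shifting a Gaussian-smeared quantity by a small fraction $\epsilon$ of
its resolution gives $E[h^2|z]\simeq\epsilon^2$. Normalization requires $E[h|z]=0$.
For scalar $t$, Eq.~\eqref{eq:unbiased} is then replaced by
\begin{equation}
\big|E[\psi(\theta)]\big|=\big|\av{w_\theta\,h\,(t-E[t|z])}\big|
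\le\epsilon\av{w_\theta\,\nu_t}\,.
\label{eq:bias}
\end{equation}
Near the SM the bias is thus at most $\epsilon\bar\nu(t)$. It appears twice in
Eq.~\eqref{eq:main}, because it can both fake a signal and hide one.

We now state the result precisely. Let $N\to\infty$ with $\rho>0$ and
$\bar\epsilon=\epsilon\sqrt N\ge0$ fixed, so that all three errors are of the same
order. Fix an arbitrary reference response $K_0$, and from now on evaluate averages
with it. Let $U_r$ be the set of triples $(\theta,K,\tilde K)$ such that
\begin{equation}
|\theta|\le\frac r{\sqrt N}\,,\qquad
\left|\frac{dK}{dK_0}-1\right|\le\frac r{\sqrt N}\,,\qquad
\int\left(\frac{d\tilde K}{dK}-1\right)^2K(dx|z)\le\epsilon^2\,,
\end{equation}
for all $x$ and $z$.

An \emph{analysis} is any rule that sees the data, makes $M$ calls, and then either
claims $c\cdot\theta>0$ or does not. Each call may depend on the data, on earlier
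calls and on random numbers. Computing time is unlimited. This covers any network,
ensemble or fast simulation trained on the calls, as well as events generated at
other values of $\theta$.

Fix $Z_1>0$ and $Z_2\ge0$, put $Z=Z_1+Z_2$, and let $\Phi$ be the standard normal
distribution function. We say that an analysis has \emph{reach} $\Delta$ on $U_r$
if, uniformly on $U_r$,
\begin{equation}
{\rm Prob}({\rm claim})\ \begin{cases}
\le\Phi(-Z_1)+o(1)&\text{when }c\cdot\theta\le0\,,\\
\ge\Phi(Z_2)-o(1)&\text{when }c\cdot\theta\ge\Delta\,.
\end{cases}
\label{eq:reach}
\end{equation}
The median sensitivity corresponds to $Z_2=0$.

\medskip\noindent{\bf Main result.} {\it Let $\Delta_*$ be given by
Eq.~\eqref{eq:main}.
\begin{enumerate}
\item[(i)] There is an analysis, built without knowledge of $K_0$, that has reach
$\Delta_*$ on $U_r$ for every $r$. Its training events are counted among the $M$
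calls.
\item[(ii)] For every $0<\xi<1$ there is an $r$ such that no analysis has reach
$\xi\Delta_*$ on $U_r$, even if it is told $K_0$.
\end{enumerate}}

For $\epsilon=0$ we have $\Delta_*=Z\sqrt{V_*}$. Any estimator that is
asymptotically Gaussian around $c\cdot\theta$ with variance $V$, uniformly on each
$U_r$, gives an analysis with reach $Z\sqrt V$. Hence $V_*$ is the smallest
variance that such an estimator can have.

\subsection{The limit on all analyses}
\label{ssec:lower}

To prove (ii), we construct two hypotheses that no analysis can separate well
enough. In one of them, a nonzero coupling is partly disguised by a change of the
response. The most effective disguise is obtained from the stationarity condition
of Eq.~\eqref{eq:main}.

Write $\sqrt N\Delta_*=\min\mathcal R(t)$, where
\begin{equation}
\mathcal R(t)=Z\,Q(t)+2\bar\epsilon\,\bar\nu(t)\,,\qquad
Q(t)=\sqrt{\av{t^2}+\rho\,\bar\nu(t)^2}\,.
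\end{equation}
The Cauchy--Schwarz inequality at fixed $z$ gives
\begin{equation}
\bar\nu(t)=\max_{k\in\mathcal S}\av{k\,t}\,,\qquad
\mathcal S=\big\{k(x,z):\ E[k|z]=0\,,\ E[k^2|z]\le1\big\}\,.
\end{equation}
The maximum is reached at $k=(t-E[t|z])/\nu_t$, with $k=0$ where $\nu_t=0$. The set
$\mathcal S$ is closed, bounded and convex in $L^2$, so $\Pi\mathcal S$ is convex
and weakly compact, and $\bar\nu$ is its support function. It follows that
$\bar\nu$ is convex and continuous, and that its subgradients at $t$ are the
functions $\Pi k$ with $k\in\mathcal S$ and $\av{kt}=\bar\nu(t)$~\cite{ET}.

The functional $\mathcal R$ is therefore convex and continuous, and it is at least
$Z\av{t^2}^{1/2}$. The set $\av{t\alpha}=c$ is closed and affine, and contains
$c^TI_x^{-1}\bar\alpha$. Thus a minimizer $t_*\ne0$ exists. Let $Q$ and $\bar\nu$
denote the values at $t_*$, and put $\zeta=Z\rho\bar\nu/Q$. The convex functional
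$t\mapsto Z\av{t_*t}/Q+(\zeta+2\bar\epsilon)\bar\nu(t)$ has the same one-sided
derivatives at $t_*$ as $\mathcal R$, so $t_*$ also minimizes it under the
constraint. At such a minimum, a continuous convex functional has a subgradient
orthogonal to the constraint set~\cite{ET}, that is, one in the span of the
$\bar\alpha_i$. Hence there are $b\in\mathbb R^n$ and $k\in\mathcal S$ with
\begin{equation}
\frac ZQ\,t_*+(\zeta+2\bar\epsilon)\,\Pi k=b\cdot\bar\alpha\,,\qquad
\av{k\,t_*}=\bar\nu\,.
\label{eq:stationary}
\end{equation}
Multiplying by $t_*$ and averaging, we find
\begin{equation}
b\cdot c=ZQ+2\bar\epsilon\bar\nu=\sqrt N\Delta_*\,.
\label{eq:bc}
\end{equation}

The function $k$ may be unbounded. We clip it to $[-L,L]$ and subtract the
conditional mean at fixed $z$. Clipping cannot increase a variance, so the result
$k_L$ lies in $\mathcal S$. It obeys $|k_L|\le2L$ and tends to $k$ in $L^2$ as
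$L\to\infty$. We set $k_L=0$ on the null set of $z$ where the conditions defining
$\mathcal S$ fail, so that they hold at every $z$ an analysis could choose. With
$u=\xi/\sqrt N$, the two hypotheses are
\begin{equation}
\begin{aligned}
H_0:&\quad\theta=0\,,&K&=K_0\,,&\tilde K&=(1+u\bar\epsilon k_L)K_0\,,\\
H_1:&\quad\theta=ub\,,&K&=(1-u\zeta k_L)K_0\,,\quad&
\tilde K&=\big(1-u(\zeta+\bar\epsilon)k_L\big)K_0\,.
\end{aligned}
\label{eq:pair}
\end{equation}
For large $N$, all four responses are positive and normalized. In each hypothesis
the mismatch $\int(d\tilde K/dK-1)^2dK$ is at most $\xi^2\epsilon^2[1+O(u)]$, which
is eventually at most $\epsilon^2$. Both therefore belong to $U_r$ with
$r=\max(|b|,2L\zeta)$. By Eq.~\eqref{eq:bc}, $H_1$ has $c\cdot\theta=\xi\Delta_*$.

Let $p_0$ and $p_1$ be the densities of everything that the analysis sees. We
compute their overlap $\int p_0^{1-a}p_1^a$ for $0<a<1$. A call at $z$ contributes
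the factor
\begin{equation}
E\big[(1-u\zeta k_L)^a\big|z\big]
=1-\tfrac12a(1-a)\,u^2\zeta^2\,v(z)+O(u^3)\,,\qquad v(z)=E[k_L^2|z]\le1\,.
\end{equation}
To remove the dependence on $z$, we give the analysis extra information, in the
spirit of Ref.~\cite{Armstrong}. With each call it receives a coin, which is fair
under $H_0$ and has probabilities $\frac12(1\pm u\zeta\sqrt{1-v(z)})$ under $H_1$.
The coin can be ignored, so a bound for the enlarged experiment also holds for the
original one. The call and the coin together contribute
\begin{equation}
1-\tfrac12a(1-a)\,u^2\zeta^2+O(u^3)\,,
\label{eq:percall}
\end{equation}
uniformly in $z$. The rule that chooses the next $z$ is the same under both
hypotheses. We can therefore integrate out the calls from the last to the first,
and each gives the factor \eqref{eq:percall}, whatever the earlier history. This is
why adaptive simulation cannot beat the bound.

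The overlap of the data remains. Appendix~\ref{app:overlap} shows that it tends to
$\exp[-\frac12a(1-a)\xi^2\av{\ell^2}]$, where
$\ell=b\cdot\bar\alpha-(\zeta+2\bar\epsilon)\Pi k_L$. Since $Mu^2=\xi^2/\rho$,
\begin{equation}
\int p_0^{1-a}p_1^a\ \longrightarrow\ e^{-a(1-a)D^2/2}\,,\qquad
D^2=\xi^2\left(\av{\ell^2}+\frac{\zeta^2}\rho\right).
\label{eq:overlap}
\end{equation}
As $L\to\infty$, Eq.~\eqref{eq:stationary} gives $\ell\to Zt_*/Q$ in $L^2$, and so
\begin{equation}
D^2\ \longrightarrow\ \xi^2Z^2\,\frac{\av{t_*^2}+\rho\bar\nu^2}{Q^2}=\xi^2Z^2\,.
\end{equation}
We fix $L$, independently of the analysis, such that $0<D<Z$.

The limit in Eq.~\eqref{eq:overlap} is the overlap of two unit Gaussians a distance
$D$ apart. To turn it into a bound on errors, let $\omega_N$ be the distribution of
$Y=\log(p_1/p_0)$ under the finite measure $\sqrt{p_0p_1}$. The overlap is the
Laplace transform $\int e^{(a-1/2)Y}d\omega_N$, which converges on an interval
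around zero. By the continuity theorem~\cite{Curtiss}, $\omega_N$ converges weakly
to its counterpart for the two Gaussians. For any $y>0$, every analysis satisfies
\begin{equation}
y\,{\rm Prob}_0({\rm claim})+{\rm Prob}_1(\text{no claim})
\ge\int\min(yp_0,p_1)=\int\min\big(ye^{-Y/2},e^{Y/2}\big)\,d\omega_N\,.
\end{equation}
The last integrand is bounded and continuous, so the integral tends to its Gaussian
value. For $y=e^{DZ_1-D^2/2}$, this value is $y\,\Phi(-Z_1)+\Phi(Z_1-D)$. The first
line of Eq.~\eqref{eq:reach} then forces
\begin{equation}
\limsup_{N\to\infty}\ {\rm Prob}_1({\rm claim})\le\Phi(D-Z_1)<\Phi(Z_2)\,,
\end{equation}
which contradicts the second line. This proves (ii).

\section{Simulation and training}
\label{sec:train}

\subsection{Preparation of samples}

The budget is spent in two stages.
\begin{itemize}
\item The {\bf pilot sample} consists of $m\ll M$ SM events, with signal and
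background in their physical proportion. It is used to choose $t$, $g$ and $q$.
\item The {\bf calibration sample} consists of the other $M-m$ events. They are
drawn from $qP$ after the three functions are frozen, and supply the MC average in
Eq.~\eqref{eq:psi}.
\end{itemize}
Both samples keep the truth record of rejected events. By Eq.~\eqref{eq:gq}, the
calibration events are concentrated where the response is noisy. A well-measured
region needs few of them, however sensitive it is to the couplings.

\subsection{Training}

Let hats denote pilot averages. For a given $c$, we minimize
\begin{equation}
\hat{\mathcal R}=Z\hat Q+2\bar\epsilon\,\hat\Gamma\,,\qquad
\hat Q^2=\widehat{\av{t^2}}+\rho\,\hat\Gamma^2\,,\qquad
\text{subject to }\ \widehat{\av{t\alpha}}=c\,,
\label{eq:pilot}
\end{equation}
over a family of triples $(t,g,q)$. We then claim a signal if
\begin{equation}
\sqrt N\,\psi(0)>Z_1\hat Q+\bar\epsilon\,\hat\Gamma\,.
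\label{eq:test}
\end{equation}
Appendix~\ref{app:attain} gives an explicit family, growing slowly with $N$, for
which this analysis has reach $\Delta_*$. That proves (i). No smoothness of the
response and no rate of convergence of the training are needed.

For neural networks and several couplings, an unconstrained loss is more
convenient:
\begin{equation}
\mathcal L[t,g,q]=\sum_{i=1}^n\av{\big(t_i(x)-\alpha_i(z)\big)^2
+\rho\,\frac{\big(t_i(x)-g_i(z)\big)^2}{q(z)}}\,,\qquad\av q=1\,.
\label{eq:loss}
\end{equation}
The first term is the Sally loss. The second penalizes the part of $t$ that cannot
be predicted from the truth-level event. The functional is jointly convex in
$(t,g,q)$, and it needs only one simulated $x$ for each $z$.

The value of the loss bounds the precision of a trained network. Let
$T=\av{t\alpha^T}$, and let $\Sigma_+\ge\Sigma(0)$ be Eq.~\eqref{eq:cov} at
$\theta=0$ without its last term. For invertible $T$, the linearized estimator
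$T^{-1}\psi(0)$ has SM covariance at most $(N\,T^T\Sigma_+^{-1}T)^{-1}$. The loss
is the trace of the matrix $\mathbf L=I_z-T-T^T+\Sigma_+$. Expanding
$(T-\Sigma_+)^T\Sigma_+^{-1}(T-\Sigma_+)\ge0$ gives
\begin{equation}
T^T\Sigma_+^{-1}T\ \ge\ I_z-\mathbf L\,.
\end{equation}
Thus $\mathbf L$ bounds the total information lost to the detector, the finite
simulation and the training.

For $n=1$ and $c=1$, minimizing over the common scale of $t$ and $g$ gives
$\mathcal L=I_z-T^2/\Sigma_+$. By Eq.~\eqref{eq:gamma}, the infimum of the loss is
then exactly $I_z-1/(NV_*)$.

For $n>1$, fix $q$ with $1/q$ bounded and minimize over $g$. The minimizing $t_i$
obey $(t_i,e)=\av{\alpha_ie}$ for every observable $e$, with the inner product
$(t,e)=\av{te}+\rho\av{\Cov[t,e|z]/q}$. Projecting any $e$ onto the span of the
$t_i$ preserves $\av{e\alpha}$ and does not increase $(e,e)$. These $n$ observables
are therefore optimal for all $c$ at once for this $q$. Only the best $q$ depends
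on which coupling is given priority.

An imperfect simulation needs no new type of observable. If $\bar\nu(t_*)>0$,
Eq.~\eqref{eq:stationary} is also the condition for a constrained minimum of
$\av{t^2}+\rho_{\rm eff}\,\bar\nu(t)^2$, with
$\rho_{\rm eff}=\rho+2\bar\epsilon Q/(Z\bar\nu)$. For the choice of $t$,
mismodelling acts like a smaller simulated sample.

\section{Results}
\label{sec:result}

We first answer the question of how much simulation is needed. Let
$v_x=c^TI_x^{-1}c$ and $v_z=c^TI_z^{-1}c$, so that $v_x/N$ and $v_z/N$ are the
ideal variances at the detector and truth levels. The fraction of information lost
is $\eta=1-v_z/v_x$. Choose $q=1$ and $g=c^TI_z^{-1}\alpha$. For \emph{any}
observable with $\av{t\alpha}=c$, we have $\av{tg}=\av{g^2}=v_z$, and hence
\begin{equation}
\bar\nu(t)^2\le\av{(t-g)^2}=\av{t^2}-v_z\,.
\label{eq:hausman}
\end{equation}
This is a variance identity of the kind used by Hausman~\cite{Hausman}. It requires
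no new training, so it applies directly to linear combinations of existing Sally
outputs. Inserting the score combination $t_S=c^TI_x^{-1}\bar\alpha$, for which
$\av{t_S^2}=v_x$, we obtain for every detector and background
\begin{equation}
V_*\le\frac{v_x}N\left(1+\eta\,\frac NM\right),\qquad
\Delta_*\le\sqrt{\frac{v_x}N}
\left[Z\sqrt{1+\eta\frac NM}+2\epsilon\sqrt{\eta N}\right].
\label{eq:eta}
\end{equation}
A sample of $M=\eta N$ events thus keeps the MC error at or below the statistical
error. An accuracy of $\epsilon=1/\sqrt{\eta N}$ does the same for the
mismodelling bias.

No better bound holds in terms of $v_x$ and $v_z$ alone. To see this, take $n=1$,
$c=1$ and constant $|\alpha|$, and let the detector measure $z$ exactly with
probability $1-\eta$ and lose the event otherwise. If $t=\tau(z)$ on the measured
events, then $\av{t^2}=(1-\eta)\av{\tau^2}$ and
$\bar\nu^2=\eta(1-\eta)\av{|\tau|}^2$. The constraint implies
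$\av{\tau^2}\ge\av{|\tau|}^2\ge v_z/(1-\eta)^2$, so both bounds in
Eq.~\eqref{eq:eta} are equalities.

The conventional treatments correspond to $g=0$. With their Poisson convention for
MC counts, the last term of Eq.~\eqref{eq:cov} is absent. The choice $t=t_S$ and
$q=1$ then gives the familiar $(1+N/M)\,v_x/N$. For $x=z$ and $n=1$, optimizing $t$
at fixed $q$ gives the information $\av{\alpha^2/(1+\rho/q)}$, which is the figure
of merit of OASIS~\cite{OASIS}. For a general detector, optimizing both $t$ and $q$
at $g=0$ gives Eq.~\eqref{eq:vstar} with the replacement
\begin{equation}
\bar\nu(t)\ \longrightarrow\ \av{\sqrt{\nu_t^2+E[t|z]^2}}\,.
\end{equation}
This minimum is attained, by the argument of Section~\ref{ssec:lower}. It is
\emph{strictly} larger than $V_*$ for every detector, because $\av{t\alpha}=c\ne0$
prevents $E[t|z]$ from vanishing.

Table~\ref{tab:eta} illustrates the size of the gain, using the one-parameter
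$\chi^2$ coefficients in Appendix~A of Ref.~\cite{CGL} as estimates of $I_z$ and
$I_x$. We take $N/M=10^8/(2\times10^6)=50$ and neglect the pilot. The conventional
error is then $\sqrt{51}\simeq7.1$ times the ideal detector-level error. These
numbers are indicative only. The inputs come from trained networks, and they are
normalized to a common number of signal events, so they omit selection losses. A
flat efficiency $e_0$ would change $\eta$ to $1-e_0(1-\eta)$. On the other hand,
Eq.~\eqref{eq:eta} makes no use of the optimal $t$, $g$ or $q$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c||c|c||c|c|c|}
\hline
Scenario & Coupling & Ideal & Measured & $\eta$ & $1/\eta$ & $\sqrt{1+50\eta}$\\
\hline
Detector & $\delta\kappa_\gamma$ & 2401 & 2372 & 0.012 & 80 & 1.3\\
 & $\lambda_Z$ & 9822 & 9392 & 0.044 & 23 & 1.8\\
\hline
Detector and & $\delta g_{1Z}$ & 8193 & 6264 & 0.24 & 4.2 & 3.6\\
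background & $\delta\kappa_\gamma$ & 2401 & 1376 & 0.43 & 2.3 & 4.7\\
 & $\lambda_Z$ & 9822 & 5168 & 0.47 & 2.1 & 5.0\\
\hline
\end{tabular}
\caption{Equation~\eqref{eq:eta} evaluated with the diagonal $\chi^2$ coefficients
of Ref.~\cite{CGL}. The column $1/\eta$ is the saving in simulated events at equal
precision, and the last column is to be compared with $7.1$. We omit $\delta g_{1Z}$
in the first scenario, because its printed coefficient exceeds the ideal one and
coincides with that of $\lambda_Z$.}
\label{tab:eta}
\end{table}

Finally, we compare with the most favorable version of Sally, in which the score is
learned perfectly and is supplied with the best $g$ and $q$. Suppose that
$\nu_{t_S}>0$ almost everywhere. The function $k$ in Eq.~\eqref{eq:stationary} is
then unique, and $t_S$ is optimal if and only if
\begin{equation}
\Pi\left[\frac{t_S-E[t_S|z]}{\nu_{t_S}}\right]
\ \in\ {\rm span}\{\bar\alpha_1,\dots,\bar\alpha_n\}\,.
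\end{equation}
Unless this functional identity happens to hold, $t_*$ is strictly better.

A simple model shows that the gain has no upper limit. Let the detector measure the
three angles $z_1=(\vartheta,\vartheta_1,\phi_1)$ exactly. With probability
$0<f<1$, it also resolves the two jets and measures the folded hadronic angles. All
events are kept, and there is no background. For one coupling, split
\begin{equation}
\alpha=\alpha_1+\alpha_2\,,\qquad\alpha_1=E[\alpha|z_1]\,,\qquad
I_{1,2}=\av{\alpha_{1,2}^2}\,,
\end{equation}
and suppose that both parts are nonzero. If $1_{jj}$ indicates a resolved event,
the score is $\bar\alpha=\alpha_1+1_{jj}\alpha_2$, and $I_x=I_1+fI_2$. With the
best $g$ and $q$, its variance is
\begin{equation}
V_S=\frac1{NI_x}+\frac{f(1-f)\av{|\alpha_2|}^2}{M\,I_x^2}\,.
\end{equation}
More luminosity does not reduce the second term. Consider instead
\begin{equation}
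t\propto\alpha_1+\frac{1_{jj}\,\alpha_2}{1+\rho(1-f)}\,,\qquad
g=E[t|z]\,,\qquad q=1\,.
\end{equation}
Before normalization, $\av{t\alpha}$ and $\av{t^2}+\rho\Gamma^2$ both equal
$I_1+fI_2/[1+\rho(1-f)]$. Therefore
\begin{equation}
V_*\le\frac1N\left[I_1+\frac{fI_2}{1+\rho(1-f)}\right]^{-1},\qquad
\frac{V_S}{V_*}\ge\rho\,\frac{f(1-f)\,I_1\av{|\alpha_2|}^2}{I_x^2}\,.
\end{equation}
The ratio grows without bound with $\rho=N/M$. The better observable gives less
weight to the jet information, whose calibration is expensive, and relies on the
angles that need none.

\section{Conclusion}
\label{sec:con}

At future lepton colliders, the simulation may limit the measurement of $\eeww$
before the luminosity does. Ref.~\cite{CGL} showed that a learned score greatly
reduces the bias from detector effects and backgrounds, and left open the size of
the required sample and the treatment of mismodelling.

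In this paper, we answered both questions in the large-sample limit, for an unknown
detector response. Equation~\eqref{eq:main} is the best reach of any analysis, and
a two-stage procedure attains it. For a correct simulation, the fit equation is
exactly unbiased for any network, and $\eta N$ simulated events are enough to match
the statistical error. The best observable follows from adding one term to the
Sally loss, and can outperform a perfectly learned score by an arbitrarily large
factor.

The result has several limitations. We have not tested the method numerically, and
the asymptotic proof does not say how large a pilot sample is needed in practice.
The truth-level cross section is assumed to be correct, so missing higher orders
remain a separate uncertainty. The bound treats the simulation as a black box, and
could be evaded with a trusted parametric model of the response or with additional
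control data. A natural next step is to train Eq.~\eqref{eq:loss} on fully
simulated $W$ pairs, and to measure how far $V_*$ lies below Eq.~\eqref{eq:eta}.

\appendix

\section{Overlap of the data distributions}
\label{app:overlap}

Under $H_i$ in Eq.~\eqref{eq:pair}, the intensity of selected events is $\mu_i(x)$
times its value for $\theta=0$ and $K_0$. Here $\mu_i=E[F_i|x]$, with
\begin{equation}
F_0=1+u\bar\epsilon k_L\,,\qquad
F_1=w_{ub}\,\big[1-u(\zeta+\bar\epsilon)k_L\big]\,.
\end{equation}
Summing over the Poisson number of events, the overlap of the two data
distributions is $\exp(-N\av{1_{x\ne\emptyset}\,X_a})$, where
\begin{equation}
X_a=(1-a)\mu_0+a\mu_1-\mu_0^{1-a}\mu_1^a\,.
\end{equation}

Let $C$ denote constants independent of $N$. For small $u$,
Eq.~\eqref{eq:envelope} and $|k_L|\le2L$ give
\begin{equation}
|\partial_uF_i|\le CB\,,\qquad(\partial_uF_i)^2\le CBF_i\,.
\end{equation}
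The first bound allows us to differentiate under $E[\cdot|x]$. As $u\to0$, we find
$\mu_i\to1$ and $(\mu_1-\mu_0)/u\to\ell$ for almost every selected $x$. A Taylor
expansion then gives $NX_a\to\frac12a(1-a)\xi^2\ell^2$ pointwise.

The second bound gives $|\sqrt{F_i}-1|\le Cu\sqrt B$. By the triangle inequality
for the conditional $L^2$ norm, $|\sqrt{\mu_i}-1|\le Cu\sqrt{E[B|x]}$. The
inequality of arithmetic and geometric means gives $X_a\ge0$, $X_{1-a}\ge0$ and
$X_a+X_{1-a}\le(\sqrt{\mu_1}-\sqrt{\mu_0})^2$. Hence $0\le NX_a\le C\,E[B|x]$,
which is integrable. Dominated convergence yields
$N\av{1_{x\ne\emptyset}X_a}\to\frac12a(1-a)\xi^2\av{\ell^2}$, as used in
Eq.~\eqref{eq:overlap}.

\section{An analysis that attains the limit}
\label{app:attain}

All estimates below are uniform on $U_r$ for fixed $r$.

\paragraph{The family.} Take a list of observables and a list of functions of $z$,
all bounded by one, whose linear spans are dense in the corresponding $L^2$ spaces
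for every probability distribution. Indicators of dyadic boxes will do, and any
fixed bounded networks may be placed at the head of the lists after rescaling. Take
also a list of all densities $q=(a+\gamma)/\av{a+\gamma}$, where $\gamma>0$ is
rational and $a(z)\ge0$ is a step function with rational values on finitely many
dyadic boxes.

Put $J=\lceil\log N\rceil$ and $m=\lfloor\sqrt N\rfloor$. Let $t$ and $g$ be
combinations of the first $J$ members of their lists, each with absolute
coefficients summing to at most $J$. Let $q$ be one of the first $J$ densities,
subject to $1/q\le J$. Then $|t|$, $|g|$ and $1/q$ are at most $J$. The family is
compact, so Eq.~\eqref{eq:pilot} has a minimizer whenever its constraint can be
met. Otherwise we make no claim.

\paragraph{Accuracy of the pilot.} The pilot values of $\av{t^2}$, $\Gamma^2$ and
$\av{t\alpha}$ are combinations of $O(J^3)$ fixed sample means, with absolute
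coefficients summing to $O(J^2)$. Each summand has second moment $O(J^2)$, and its
expectations under $K$ and $K_0$ differ by $O(J/\sqrt N)$. We apply Chebyshev's
inequality to each mean and add the failure probabilities. With probability
$1-O(J^9N^{-1/4})$, all three pilot values are then within $N^{-1/8}$ of their
values under $K_0$ and under $K$, throughout the family. We work on this event.

\paragraph{The selected triple is nearly optimal.} As $a\to\nu_{t_*}$ in $L^2$ at
fixed $\gamma$,
\begin{equation}
\av{\frac{\nu_{t_*}^2}q}\ \longrightarrow\
\av{\nu_{t_*}+\gamma}\av{\frac{\nu_{t_*}^2}{\nu_{t_*}+\gamma}}
\le(\bar\nu+\gamma)\,\bar\nu\,.
\end{equation}
We can thus fix a listed $q$ for which $\av{\nu_{t_*}^2/q}$ is as close to
$\bar\nu^2$ as we wish. Since $1/q$ is bounded, $\Gamma$ is continuous in $(t,g)$
in $L^2$. We next fix finite combinations $t$ and $g$ close to $t_*$ and
$E[t_*|z]$.

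It remains to meet the constraint. The map $t\mapsto\av{t\alpha}$ is continuous and
onto $\mathbb R^n$, because $I_x$ is invertible. Its restriction to a dense
subspace is also onto, so there are finite combinations $e_i$ with
$\av{e_i\alpha_j}=\delta_{ij}$. Adding a combination of the $e_i$ to $t$ enforces
the pilot constraint exactly, with coefficients of size $O(\|t-t_*\|)+o(1)$. The
resulting triple belongs to the family for large $N$. Since the approximations were
arbitrarily good, the minimizer satisfies
\begin{equation}
Z\hat Q+2\bar\epsilon\hat\Gamma\le\sqrt N\Delta_*+o(1)\,.
\label{eq:nearopt}
\end{equation}

\paragraph{The error probabilities.} We now condition on the pilot, which is
independent of the data and of the fresh draws for calibration. The mean of
$\psi(0)$ is
\begin{equation}
\av{(w_\theta-1)\,t}_K+\av{w_\theta\,h\,t}_K\,,
\end{equation}
where the subscript indicates the response used in the average. By
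Eq.~\eqref{eq:envelope}, the first term equals
$\theta\cdot\av{t\alpha}_K+O(J/N)=c\cdot\theta+o(N^{-1/2})$. For the second, we use
Eqs.~\eqref{eq:bias} and \eqref{eq:gamma}, both evaluated with $K$, together with
$|w_\theta-1|\le|\theta|B$. The result is
\begin{equation}
\sqrt N\,\big|E[\psi(0)]-c\cdot\theta\big|\le\bar\epsilon\hat\Gamma+o(1)\,.
\label{eq:mean}
\end{equation}

The data contribute $\av{t^2}+O(J^2/\sqrt N)$ to $N\Var[\psi(0)]$, and the
calibration sample contributes at most $\rho\hat\Gamma^2+o(1)$. Since
$|\av{t\alpha}|^2\le\av{t^2}\av{|\alpha|^2}$,
\begin{equation}
\frac{|c|^2}{\av{|\alpha|^2}}-o(1)\ \le\ N\,\Var[\psi(0)]\ \le\ \hat Q^2+o(1)\,.
\label{eq:var}
\end{equation}
Each event changes $\psi(0)$ by at most $O(J^2/N)$. The Berry--Esseen theorem, for
independent and compound Poisson sums, shows that the distribution function of
$\psi(0)$ is within $O(J^2/\sqrt N)$ of a Gaussian one with the same mean and
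variance.

If $c\cdot\theta\le0$, Eq.~\eqref{eq:mean} places the mean of $\sqrt N\psi(0)$ at
least $Z_1\hat Q-o(1)$ below the threshold in Eq.~\eqref{eq:test}. If
$c\cdot\theta\ge\Delta_*$, Eqs.~\eqref{eq:nearopt} and \eqref{eq:mean} place it at
least $Z_2\hat Q-o(1)$ above the threshold. Together with Eq.~\eqref{eq:var}, these
give the two lines of Eq.~\eqref{eq:reach}, and complete the proof of (i).

\end{document}
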